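# The Minimum Error Probability of Quantum Reading: Exact Exponent and Prefactor for Discriminating Beam Splitter Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how reliably two beam splitter channels of reflectances $0<R_0<R_1<1$ can be told apart by an arbitrary entangled probe of mean signal photon number $N$. Nair's fidelity bound limits the error exponent to $-2\ln\mu$, where $\mu=\sqrt{R_0R_1}+\sqrt{(1-R_0)(1-R_1)}$. Coherent, number and two-mode squeezed vacuum probes all fall short of this exponent. We show that it is attained, by a probe that does not depend on the reflectances. We then determine the minimum error probability up to a factor $1+o(1)$: it equals $N\mu^{2N}$ times an explicit periodic function of $N$. One signal-idler pair suffices, and an asymptotically optimal receiver never errs on the more reflective channel. When the photon number is strictly capped, the optimal exponent is smaller, and we determine it through a contractive fixed-point equation. This also gives the optimal exponent for discriminating two qubit amplitude damping channels used in parallel.

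## I. Introduction

Consider a black box containing one of two beam splitters, labelled $b\in\{0,1\}$, with fixed prior probabilities $\pi_0,\pi_1>0$. A signal mode incident on the box is transformed by the channel $\mathcal E_b$ defined by

$$\hat a_{\rm out}=r_be^{i\theta_b}\,\hat a_{\rm in}+t_b\,\hat e_{\rm in},\tag{1}$$

where the environment mode is in the vacuum state. We write $R_b=r_b^2$ and $T_b=t_b^2=1-R_b$. A probe is any state of any number $M$ of signal modes together with an idler system. Each signal mode meets the box once, the idler is stored without loss, and a joint measurement decides on $b$.

The case $\theta_0=\theta_1$ describes the quantum reading of a digital memory [1] and the detection of a change in absorption. The basic question is the value of $P_e^*(N)$, the infimum of the average error probability over all measurements and all probes with at most $N$ signal photons on average.

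Nair [2] bounded the output fidelity of every probe in this case. For general priors his bound reads

$$P_e^*(N)\ge \pi_0\pi_1\,\mu^{2N},\qquad \mu=r_0r_1+t_0t_1 .\tag{2}$$

The error exponent per photon is therefore at most $\xi\equiv-2\ln\mu$. If $R_0=0$ or $R_1=1$, number states meet (2) up to a constant factor [2]. For $0<R_0<R_1<1$, which we assume from now on, the upper bound in terms of fidelity guarantees only the exponent $\xi/2$.

Later work has narrowed the optimization. Number-diagonal-signal (NDS) probes are known to be optimal [3,4]. The minimum fidelity is known at every energy [5], and the bound (2) has been carried over to target detection in thermal noise [6]. The review [7] lists the optimal discrimination of bosonic loss as an open problem, and the recent semidefinite bounds of [8] concern asymmetric testing. To our knowledge, the exponent of $P_e^*(N)$ has remained undetermined.

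We find both the exponent and the prefactor. Define

$$\gamma=\frac{t_0}{\mu t_1},\qquad v=\frac{r_0}{\mu r_1},\qquad K=\frac{\gamma-1}{\sqrt{v(2-v)}} .$$

Let $g(x)$ be the piecewise linear function on the real line that equals $\mu^x$ at the integers. For $x\ge0$, it is the minimum root fidelity at energy $x$ found in [5]. *Our main result is that, for $\theta_0=\theta_1$ and $N\to\infty$,*

$$\boxed{P_e^*(N)=[1+o(1)]\;\pi_0\,K\,h(N)\,N\,\mu^{2N}},\qquad h(N)=\mu^{-2N}\min_{d>0}\frac{g(N-d)^2}{d}.\tag{3}$$

The function $h$ has period one. Since $\mu^x\le g(x)\le\mu^{x-1}$, it lies between $e\xi$ and $e\xi/\mu^2$. Thus the fidelity bound has the correct exponent, but is too small by a factor of order $N$.

In Section II we reduce all probes to a single signal-idler pair. In Section III we exhibit a probe with exponent $\xi$, prove a bound for it at finite energy, and apply it to multilevel memories. Section IV proves (3). In Section V we find the optimal exponent under a hard photon limit, and hence for parallel uses of amplitude damping channels. For those channels, earlier work treats one or two uses and gives bounds for many uses [9,10]. Section VI compares the optimum with the standard transmitters.

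## II. Reduction to a Single Signal-Idler Pair

Throughout, $B_q(k|n)=\binom nk q^k(1-q)^{n-k}$ is the binomial distribution, and $\mathrm{Bin}(n,q)$ is a random variable with this law.

### A. Twin-beam states simulate all probes

This subsection allows arbitrary phases $\theta_b$. By enlarging the idler we may take the probe to be pure. Write it as $\sum_n\sqrt{p_n}\,|\chi_n\rangle$, where the unit vector $|\chi_n\rangle$ has exactly $n$ photons in all the signal modes together.

The beam splitter replaces each signal creation operator $\hat a_m^\dagger$ by $e^{i\theta_b}(r_b\hat a_m^\dagger+t_b\hat e_m^\dagger)$. It therefore maps $|\chi_n\rangle$ to

$$e^{in\theta_b}\sum_{k=0}^n r_b^{\,n-k}t_b^{\,k}\,|\omega_{n,k}\rangle ,$$

where $|\omega_{n,k}\rangle$ does not depend on the beam splitter and has $n-k$ signal photons and $k$ environment photons. This vector has unit norm for every reflectance, which forces $\|\omega_{n,k}\|^2=\binom nk$. Hence

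$$U:\ |n\rangle_I|n-k\rangle_S\mapsto\binom nk^{-1/2}|\omega_{n,k}\rangle$$

is an isometry on the span of the vectors with $p_n>0$, and it does not depend on $b$.

Tracing out the environment removes all cross terms between different values of $k$. The output of the probe is thus $\mathrm{Tr}_E\,[U\rho_bU^\dagger]$, where

$$\rho_b=\sum_k|\psi_k^{(b)}\rangle\langle\psi_k^{(b)}|,\qquad |\psi_k^{(b)}\rangle=\sum_{n\ge k}\sqrt{p_nB_{T_b}(k|n)}\;e^{in\theta_b}\,|n\rangle_I|n-k\rangle_S .\tag{4}$$

But $\rho_b$ is the output of the twin-beam state $\sum_n\sqrt{p_n}\,|n\rangle_I|n\rangle_S$. Therefore *every probe can be simulated, by processing the output, with the two-mode twin-beam state having the same distribution $p$ of total signal photon number.* This sharpens the optimality of NDS probes [3,4]: additional signal modes never help.

### B. Error probability and the support receiver

From now on $\theta_0=\theta_1$. As observed in [2], the states (4) split into orthogonal blocks, labelled by the number $k$ of lost photons, and each block contains two pure states. Their squared norms and inner product are

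$$a_k^{(b)}=\sum_np_nB_{T_b}(k|n),\qquad I_k=\sum_np_n\,\mu^nB_\tau(k|n),\qquad \tau=\frac{t_0t_1}{\mu}.\tag{5}$$

The odds $\tau/(1-\tau)$ are the geometric mean of $T_0/R_0$ and $T_1/R_1$. Hence

$$T_1<\tau<T_0,\qquad \gamma=\frac{\tau}{T_1}>1,\qquad v=\frac{1-\tau}{R_1}\in(0,1).$$

Put $c_k=\pi_0a_k^{(0)}+\pi_1a_k^{(1)}$. Applying Helstrom's formula [11] in each block, as in [2], gives the minimum error probability of the twin-beam state:

$$P_e(p)=\frac12\sum_k\Big[c_k-\sqrt{c_k^2-4\pi_0\pi_1I_k^2}\Big].\tag{6}$$

By Section II.A, $P_e^*(N)$ is the infimum of (6) over distributions $p$ of mean at most $N$.

Since $x/2\le1-\sqrt{1-x}\le x$ on $[0,1]$,

$$\pi_0\pi_1\sum_k\frac{I_k^2}{c_k}\le P_e(p)\le2\pi_0\pi_1\sum_k\frac{I_k^2}{c_k},\tag{7}$$

where empty blocks are omitted. For any bounded positive weights $w_k$, the Cauchy-Schwarz inequality then gives

$$P_e(p)\ge\pi_0\pi_1\frac{\big(\sum_kw_kI_k\big)^2}{\sum_kw_k^2c_k}.\tag{8}$$

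The choice $w_k=1$ yields

$$P_e(p)\ge\pi_0\pi_1G^2,\qquad G=\sum_np_n\mu^n ,\tag{9}$$

and Jensen's inequality recovers (2).

For upper bounds we use the *support receiver*. It measures the projector onto the support of $\rho_1$ and declares $b=1$ on a positive outcome. Like Kennedy's receiver for coherent states [12], it never errs under one of the hypotheses, here $b=1$. Its error probability under $b=0$ is

$$Q(p)=\sum_k\frac{I_k^2}{a_k^{(1)}},\qquad\text{so that}\quad P_e(p)\le\pi_0Q(p).\tag{10}$$

This is the Chernoff-type quantity of [2] at the endpoint $s=1$.

## III. Attaining the Fidelity Exponent

For an $n$-photon number state, the two vectors in each block are parallel and $Q=1$. The overlaps $I_k$ are concentrated near $k=\tau n$, where $a_k^{(1)}$ is exponentially small.

Suppose we add a weak component with about $\gamma n$ photons. Under $b=1$ it typically loses $\gamma nT_1=\tau n$ photons. It therefore enlarges the denominators in (10) exactly where this is needed, while adding very little to the overlaps. Weak components that separate output supports also play a central role in the discrimination of finite-dimensional channels in [13].

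### A. A probe independent of the reflectances

For an integer $n\ge2$, let $u^{(n)}$ be the distribution supported on $j\ge n$ with

$$u^{(n)}_j=\Big(1-\frac1n\Big)\delta_{j,n}+\frac1n\cdot\frac1{n+1}\Big(\frac n{n+1}\Big)^{j-n}.\tag{11}$$

It is a number state with a weak thermal tail, and its mean is $n+1$.

Let $F_k=\Pr[\mathrm{Bin}(n,T_1)\le k]$ and $z=nT_1/(1+nT_1)$. Under $b=1$, the number of photons lost from the second term of (11) is $\mathrm{Bin}(n,T_1)$ plus an independent geometric variable of ratio $z$. Hence

$$a_k^{(1)}\ge\frac1n\sum_{i\le k}B_{T_1}(i|n)(1-z)z^{k-i}\ge\frac{F_k\,z^k}{n(1+nT_1)} .$$

For $j\ge n$, the inequality $\tau>T_1$ gives

$$B_\tau(k|j)\le\Pr[\mathrm{Bin}(j,\tau)\le k]\le F_k ,$$

so $I_k\le\mu^nF_k$. We apply this bound to one of the two factors $I_k$ in (10). Using $1-\tau+\tau/z=1+\gamma/n$, we obtain

$$Q(u^{(n)})\le n(1+nT_1)\,\mu^n\sum_kI_kz^{-k}=n(1+nT_1)\,\mu^n\sum_ju_j^{(n)}\big[\mu(1+\gamma/n)\big]^j .$$

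If $n\ge\gamma\mu/(1-\mu)$, the square bracket is at most one. The last sum is then at most $\mu^n(1+\gamma/n)^n\le e^\gamma\mu^n$. We have shown that

$$Q(u^{(n)})\le e^\gamma\,n(1+nT_1)\,\mu^{2n}\qquad\text{for all integers } n\ge\max\Big\{2,\frac{\gamma\mu}{1-\mu}\Big\}.\tag{12}$$

Take $n=\lfloor N\rfloor-1$ and compare with (2). *The optimal error exponent of quantum reading is exactly $\xi=-2\ln\mu$, and the probes (11) attain it for all pairs of reflectances at once.*

### B. Multilevel memories

Suppose a cell has one of $L$ reflectances $0<R_1<\dots<R_L<1$, each with a fixed positive prior. Send the probe (11) and measure the support projectors $\Pi_L,\Pi_{L-1},\dots$ of the possible outputs in turn, stopping at the first positive outcome.

Gao's union bound [14] states that successive measurements of projectors $P_i$ on a state $\rho$ all succeed, except with probability at most $4\sum_i\mathrm{Tr}[(1-P_i)\rho]$. The error under level $j$ is therefore at most $4\sum_{i>j}\mathrm{Tr}[\Pi_i\rho_j]$. Each term obeys (12) for the corresponding pair of levels.

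Conversely, the task is at least as hard as each of its binary subproblems. *The optimal exponent for reading a multilevel cell is therefore the smallest of the pairwise exponents $\xi$.*

## IV. Exact Asymptotics of the Minimum Error Probability

We now prove (3). Let $\sigma^2=N\tau(1-\tau)$ and

$$w(x)=\exp\Big[-\frac{(1-v)(x-\tau N)^2}{2\sigma^2}\Big],\qquad w_k=w(k).$$

A binomial variable with $N$ trials and parameter $\tau$ has mean $\tau N$ and variance $\sigma^2$. One with $\gamma N$ trials and parameter $T_1$ has the same mean and variance $\sigma^2/v$.

For a Gaussian variable $X$ of variance $\alpha\sigma^2$, direct integration gives

$$\mathbb E\,w(X)^j\le\big[1+j\alpha(1-v)\big]^{-1/2},\qquad j=1,2,\tag{13}$$

with equality when the mean is $\tau N$. We also use the facts that $g$ is convex and decreasing and that $\ln g$ is Lipschitz.

### A. Lower bound for all probes

Let $p$ have mean at most $N$. We may assume that $P_e(p)\le N^2\mu^{2N}$, since otherwise the desired lower bound already holds for large $N$. By (9),

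$$G\le CN\mu^N,\qquad C=(\pi_0\pi_1)^{-1/2}.\tag{14}$$

All estimates below are uniform over such $p$. We call a quantity *negligible* if it decays faster than every power of $N$.

*Location of the photon number distribution.* Call a photon number $n$

- *low* if $n<N-N^{1/4}$,
- *central* if $|n-N|\le N^{1/4}$,
- *high* if $n\ge N+\lambda$, where $\lambda=(\gamma-1)N-N^{3/4}$.

For large $N$ these sets are disjoint. Denote their probabilities by $p_{\rm lo}$, $p_{\rm c}$ and $\epsilon$.

By (14), $p_{\rm lo}\le CN\mu^{N^{1/4}}$, which is negligible. Jensen's inequality and (14) also give

$$\mu^{-\mathbb E(N-n)_+}\le\mathbb E\,\mu^{-(N-n)_+}\le1+CN .$$

The energy constraint implies $\mathbb E(n-N)_+\le\mathbb E(N-n)_+$. Hence $\mathbb E|n-N|=O(\ln N)$, and Markov's inequality gives $p_{\rm c}=1-o(1)$.

Let $\bar n$ be the mean of $n$ conditioned on being central. Photon numbers in none of the three sets exceed $N$, so

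$$0\ge\mathbb E(n-N)\ge p_{\rm c}(\bar n-N)+\epsilon\lambda-Np_{\rm lo}.$$

Put $d=\epsilon\lambda+1/N>0$. The last inequality gives $\bar n\le N-d+o(1)$. By the convexity of $g$ and the Lipschitz property of $\ln g$,

$$\sum_{n\ \rm central}p_n\mu^n\ge p_{\rm c}\,g(\bar n)\ge[1-o(1)]\,g(N-d).\tag{15}$$

*The numerator of (8).* For central $n$, the variable $\mathrm{Bin}(n,\tau)$ has mean $\tau N+o(\sigma)$ and variance $[1+o(1)]\sigma^2$. By the central limit theorem and (13), the expectation of $w$ tends to $(2-v)^{-1/2}$. All terms in (5) are non-negative, so (15) gives

$$\sum_kw_kI_k\ge[1-o(1)]\,\frac{g(N-d)}{\sqrt{2-v}} .\tag{16}$$

*The denominator of (8).* Outside the window $|k-\tau N|\le T_1N^{3/4}/2$, the weight $w_k^2$ is negligible. There are three contributions to consider.

1. Let $b=0$. Low photon numbers have negligible probability. For every other $n$, the loss count stochastically dominates $\mathrm{Bin}(\lceil N-N^{1/4}\rceil,T_0)$. The mean of this variable exceeds $\tau N$ by an amount proportional to $N$. By Hoeffding's inequality, the window has negligible probability.

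2. Let $b=1$ and let $n$ not be high. Then $n<\gamma N$, and the mean loss $nT_1$ is below $\tau N-T_1N^{3/4}$. By Hoeffding's inequality, the window again has negligible probability.

3. Let $b=1$ and let $n$ be high. The variance of the loss count is at least $[1-o(1)]\sigma^2/v$. The function $w^2$ has total variation 2, so by the Berry-Esseen theorem [15] we may replace the count by a Gaussian variable at a cost $O(N^{-1/2})$. By (13), the expectation of $w^2$ is at most $\sqrt{v/(2-v)}+o(1)$.

We have $d/\lambda=\epsilon+1/(N\lambda)$, and the second term absorbs all negligible contributions. Thus

$$\sum_kw_k^2c_k\le[1+o(1)]\;\pi_1\sqrt{\frac v{2-v}}\;\frac d{(\gamma-1)N}.\tag{17}$$

Substituting (16) and (17) into (8) gives

$$P_e(p)\ge[1-o(1)]\,\pi_0KN\,\frac{g(N-d)^2}{d}\ge[1-o(1)]\,\pi_0K\,h(N)\,N\mu^{2N}.$$

This is the lower bound in (3).

### B. A matching probe

Now let $d$ attain the minimum defining $h(N)$. The bounds $\mu^x\le g(x)\le\mu^{x-1}$ confine $d$ to a compact subset of $(0,\infty)$ that does not depend on $N$.

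Let $q$ be the distribution of mean $N-d$ on $\lfloor N-d\rfloor$ and $\lfloor N-d\rfloor+1$. Then $\sum_nq_n\mu^n=g(N-d)$. With $m=\lceil\gamma N\rceil$, choose

$$p=(1-\epsilon)\,q+\epsilon\,u^{(m)},\qquad\epsilon=\frac d{m+1-N+d}=[1+o(1)]\,\frac{d}{(\gamma-1)N}.\tag{18}$$

The mean of $p$ is exactly $N$.

The quantities (5) are linear in $p$, and

$$a_k^{(1)}(p)\ge\epsilon\,a_k^{(1)}(u^{(m)})\ge\epsilon\,(1-1/m)\,B_{T_1}(k|m).$$

The triangle inequality for the weighted $\ell^2$ norm in (10) therefore gives

$$\sqrt{Q(p)}\le\frac{\sum_nq_n\mu^n\sqrt{\Lambda_n}}{\sqrt{\epsilon(1-1/m)}}+\sqrt{\epsilon\,Q(u^{(m)})},\qquad\Lambda_n=\sum_{k=0}^n\frac{B_\tau(k|n)^2}{B_{T_1}(k|m)} .\tag{19}$$

By (12), the last square root is $O(N\mu^{\gamma N})$, which is exponentially smaller than $\mu^N$.

It remains to evaluate $\Lambda_n$ for $n=N+O(1)$. It is the expectation under $B_\tau(\cdot|n)$ of the ratio $\ell_k=B_\tau(k|n)/B_{T_1}(k|m)$. The quotient

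$$\frac{\ell_{k+1}}{\ell_k}=\frac\gamma v\,\frac{n-k}{m-k}$$

decreases with $k$. It passes through one at

$$k=\frac{\gamma n-vm}{\gamma-v}=\tau N+O(1),$$

where we used $\gamma-v=(\gamma-1)/R_1$ and $1-v=T_1(\gamma-1)/R_1$. So $\ell_k$ is largest at a point $\tau N+O(1)$.

The de Moivre-Laplace local limit theorem [15] gives

$$\ell_k=[1+o(1)]\,v^{-1/2}w_k ,$$

uniformly when $|k-\tau N|/\sigma$ stays bounded. In particular, $\max_k\ell_k$ is bounded as $N\to\infty$. Bounded convergence and (13) now yield $\Lambda_n\to[v(2-v)]^{-1/2}$.

Inserting this limit and (18) into (19), we obtain

$$Q(p)\le[1+o(1)]\,KN\,\frac{g(N-d)^2}{d}=[1+o(1)]\,K\,h(N)\,N\mu^{2N}.$$

Together with (10), this completes the proof of (3).

Neither the probe (18) nor the support receiver depends on the priors. The receiver errs only when $b=0$, which explains why only $\pi_0$ appears in (3).

For equal priors, Helstrom's formula restates (3) as the large-energy behavior of the energy-constrained diamond distance:

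$$\|\mathcal E_0-\mathcal E_1\|_{\diamond,N}=2-[2+o(1)]\,K\,h(N)\,N\mu^{2N}.$$

## V. Hard Photon Limit and Amplitude Damping Channels

The probe (18) occasionally sends many more than $N$ photons. Suppose instead that $N$ is an integer and that $p_n=0$ is required for $n>N$. Let $P_e^{\rm cap}(N)$ be the resulting minimum error probability.

### A. Equivalence with amplitude damping

On the span of $|0\rangle$ and $|1\rangle$, the channel $\mathcal E_b$ is the qubit amplitude damping channel with damping probability $T_b$. A probe for $N$ parallel uses of this qubit channel has at most $N$ photons. Its error is therefore at least $P_e^{\rm cap}(N)$.

Conversely, given $p$ on $\{0,\dots,N\}$, use the qubit probe

$$\sum_{x\in\{0,1\}^N}\Big[p_{|x|}\Big/\binom N{|x|}\Big]^{1/2}|x\rangle_I|x\rangle_S ,$$

where $|x|$ is the Hamming weight. The output blocks are labelled by the set of qubits that decayed. There are $\binom Nk$ such sets of size $k$. Since

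$$\binom{N-k}{n-k}\Big/\binom Nn=\binom nk\Big/\binom Nk ,$$

each of these blocks has the norms and overlap (5) divided by $\binom Nk$. The error probability is again (6).

Thus *$P_e^{\rm cap}(N)$ is exactly the minimum error probability for $N$ parallel uses of the two amplitude damping channels.*

### B. The optimal exponent

Let $D(\cdot\|\cdot)$ be the binary relative entropy in nats. On the triangle $0\le\kappa\le\nu\le1$, define the continuous functions

$$e_b(\kappa,\nu)=\nu D(\kappa/\nu\,\|\,T_b),\qquad e_b(0,0)=0 .$$

The standard estimate for binomial probabilities is

$$\frac{e^{-Ne_b(k/N,\,n/N)}}{N+1}\le B_{T_b}(k|n)\le e^{-Ne_b(k/N,\,n/N)} .\tag{20}$$

Consider the following equations for a function $V$ on $[0,1]$:

$$\begin{aligned}V(\nu)&=\tfrac12\min_{0\le\kappa\le\nu}\big[e_0(\kappa,\nu)+e_1(\kappa,\nu)+W(\kappa)\big],\\ W(\kappa)&=\max_{b}\ \max_{\kappa\le\nu'\le1}\big[V(\nu')-e_b(\kappa,\nu')\big].\end{aligned}\tag{21}$$

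The right side maps continuous functions $V$ to continuous functions, and it contracts the supremum norm by a factor $1/2$. So there is a unique continuous solution, and each iteration at least halves the distance to it. We claim that

$$\xi_{\rm cap}\equiv\lim_{N\to\infty}-\frac1N\ln P_e^{\rm cap}(N)=\max_{0\le\nu\le1}V(\nu).\tag{22}$$

By (7), it suffices to study $S(p)=\sum_kI_k^2/c_k$. The error terms below are uniform, by the uniform continuity of $V$, $W$ and $e_b$.

For achievability, take $p_n=e^{NV(n/N)}/Z$, where the normalization satisfies $Z\ge e^{N\max V-o(N)}$. Recall that $I_k=\sum_np_n\sqrt{B_{T_0}(k|n)B_{T_1}(k|n)}$. The first line of (21) and the upper bound in (20) give

$$ZI_k\le(N+1)\,e^{NW(k/N)/2}.$$

In $c_k$, keep a single term whose $n/N$ is within $1/N$ of a maximizer in the second line of (21). This gives

$$Zc_k\ge e^{NW(k/N)-o(N)}.$$

Hence $S(p)\le e^{o(N)}/Z\le e^{-N\max V+o(N)}$.

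For the converse, take any $p$ on $\{0,\dots,N\}$. Set $S=S(p)>0$ and $f_n=p_n/S$. Let

$$A=\max_n\big[N^{-1}\ln f_n-V(n/N)\big],$$

and fix an $n$ attaining this maximum. For every $k\le n$,

$$f_n^2\,B_{T_0}(k|n)B_{T_1}(k|n)\le\frac{I_k^2}{S^2}\le\frac{c_k}S\le(N+1)\,e^{N[A+W(k/N)]} .$$

Taking logarithms and using (20), we find

$$A+2V(n/N)\le(e_0+e_1)(k/N,n/N)+W(k/N)+o(1).$$

Choose $k/N$ within $1/N$ of a minimizer in the first line of (21). The right side is then $2V(n/N)+o(1)$, so $A\le o(1)$. It follows that $1/S=\sum_nf_n\le e^{N\max V+o(N)}$. This proves (22).

### C. Strict separation of the exponents

The number state exponent [2] is the classical Chernoff information

$$\xi_{\rm Num}=\min_\kappa\max_be_b(\kappa,1).$$

It is attained at the unique $\kappa_*\in(T_1,T_0)$ for which $e_0(\kappa_*,1)=e_1(\kappa_*,1)$. We show that

$$\xi_{\rm Num}<\xi_{\rm cap}<\xi .\tag{23}$$

For the upper inequality, note that

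$$e_0(\kappa,\nu)+e_1(\kappa,\nu)=\nu\xi+2\nu D(\kappa/\nu\,\|\,\tau).$$

Let $\nu$ maximize $V$, and take $\kappa=\tau\nu$ in (21). Then

$$2\xi_{\rm cap}\le\nu\xi+W(\tau\nu)\le\nu\xi+\xi_{\rm cap}.$$

Thus $\xi_{\rm cap}\le\xi$. Equality would force $\nu=1$ to be the only maximizer of $V$, and also $W(\tau)=\xi_{\rm cap}$. Together these require $e_b(\tau,1)=0$ for some $b$. This is impossible, since $T_1<\tau<T_0$.

For the lower inequality, taking $\nu'=1$ in (21) gives

$$2V(\nu)\ge V(1)+\min_{0\le\kappa\le\nu}\big[e_0(\kappa,\nu)+e_1(\kappa,\nu)-\min_be_b(\kappa,1)\big].\tag{24}$$

At $\nu=1$ this says $V(1)\ge\xi_{\rm Num}$. Suppose equality holds. Then the minimizer in (21) at $\nu=1$ must be $\kappa_*$, and $W(\kappa_*)=0$. Put

$$y_b=\partial_\nu e_b(\kappa_*,1)=\ln[(1-\kappa_*)/R_b].$$

As $\delta\downarrow0$, the condition $W(\kappa_*)=0$ gives

$$V(1-\delta)\le e_0(\kappa_*,1-\delta)=\xi_{\rm Num}-y_0\delta+o(\delta).$$

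On the other hand, the minimizers in (24) at $\nu=1-\delta$ tend to $\kappa_*$. Hence (24) gives

$$V(1-\delta)\ge\xi_{\rm Num}-\tfrac12(y_0+y_1)\delta+o(\delta).$$

These two estimates are incompatible because $y_1<y_0$. Therefore $\xi_{\rm cap}\ge V(1)>\xi_{\rm Num}$, which proves (23).

## VI. Comparison with Coherent, Number, and EPR State Transmitters

*No fixed probe attains the optimal exponent by repetition.* Let the probe have mean signal photon number $N_0>0$. If its photon number is not sharp, then $G>\mu^{N_0}$. Applying (9) to the copies bounds the exponent per photon by $-(2/N_0)\ln G<\xi$. If its photon number is sharp, Section II.A shows that it does no better than a number state, and (23) applies.

The Einstein-Podolsky-Rosen (EPR) transmitter of [1] divides the energy equally among $M$ two-mode squeezed vacua. For it,

$$G=[1+(1-\mu)N/M]^{-M}\ge e^{-(1-\mu)N}.$$

However $M$ is chosen as a function of $N$, the exponent is at most $2(1-\mu)<\xi$.

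When $M\to\infty$ at fixed $N$, the distribution $p$ becomes Poissonian. Then $I_k^2=e^{-(r_1-r_0)^2N}a_k^{(0)}a_k^{(1)}$, where $a^{(b)}$ is Poissonian with mean $NT_b$. By (7) and the classical Chernoff theorem, the exponent is

$$\xi_{\rm EPR}=(r_1-r_0)^2+\max_{0\le s\le1}\big[sT_0+(1-s)T_1-T_0^sT_1^{1-s}\big].$$

The coherent state exponent is $\xi_{\rm CS}=(r_1-r_0)^2$ [1,2].

The table evaluates these formulas for $R_0=0.2$ and $R_1=0.8$, one of the examples of [2]. It also gives their limits relative to $\xi$ when both reflectances tend to a common value $R\in(0,1)$.

| Transmitter | Exponent at $R_0=0.2$, $R_1=0.8$ | Fraction of $\xi$ as $R_0,R_1\to R$ |
|---|---|---|
| Coherent state | 0.200 | $1-R$ |
| Number state | 0.223 | $1/2$ |
| EPR state, $M\to\infty$ | 0.301 | $1-R/2$ |
| Probe (11) or (18) | 0.446 | $1$ |

For close, high reflectances, the gain in exponent over the best of these three standard transmitters approaches a factor of two.

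In the numerical example, $\mu=0.8$, $\gamma=2.5$ and $v=0.625$. For integer $N$, the minimum defining $h$ is at $d=2$. The probe (18) then contains $N-2$ photons, except for a component of weight about $4/(3N)$ concentrated at $\lceil2.5N\rceil$ photons. With equal priors, (3) becomes $P_e^*(N)\sim cN(0.64)^N$ with $c\approx0.988$.

## VII. Conclusion

We have determined the minimum error probability of quantum reading, over all non-adaptive entangled probes of given mean energy, up to a factor tending to one. The fidelity bound gives the true exponent, and the error exceeds that bound by an explicit factor linear in the energy. The optimum is reached by a single twin beam with a weak high-photon-number component and a receiver with one-sided error. Under a hard photon limit, and equivalently for parallel uses of amplitude damping channels, the exponent is given by (22). It lies strictly between the number state and fidelity exponents.

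Equation (3) is asymptotic, so at moderate energies one should use (6) or (12). We have assumed a lossless idler and a vacuum environment, and we have not given an optical realization of the support receiver. The reduction of Section II.A holds for unequal phases as well, but we have not determined the optimal exponent in that case.
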